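\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\pMC}{\varphi_{\rm MC}}
\newcommand{\pTH}{\varphi_{\rm TH}}
\newcommand{\pCO}{\varphi_{\rm CO}}
\newcommand{\dv}{\operatorname{div}}

\title{Thermomechanics of damageable materials under diffusion:\\
existence for fully coupled free energies}
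\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roub\'\i\v cek and Tomassetti constructed energy-conserving weak solutions for a
Kelvin--Voigt solid with inertia, a phase field, diffusion, heat conduction and
rate-independent damage. They had to exclude five couplings from the free energy:
strain--temperature, strain--concentration, damage--temperature,
concentration--temperature and concentration--damage. We prove existence of
energy-conserving weak solutions with all five present at once and with a toughness
depending on the whole state. No gradient or viscous term is added, and the domain
is only Lipschitz. Apart from smoothness and thermodynamic stability, our
hypotheses restrict the free energy only at extreme states. The main step
identifies the measure-valued power of damage. It combines a Lewy--Stampacchia
estimate with a weighted relative-energy inequality.
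\end{abstract}

\noindent\textbf{AMS classification:} 35K55, 35Q74, 74A15, 74F10, 74R20, 80A17.

\medskip
\noindent\textbf{Keywords:} rate-independent damage, swelling, poroelasticity,
hydrogen embrittlement, fractional steps, relative energy, weak solutions.

\section{Introduction}

This paper concerns the model of Roub\'\i\v cek and Tomassetti \cite{RT} for a
visco-elastic body $\Omega\subset\R^3$ which conducts heat, absorbs a diffusant
and suffers damage. Its unknowns, defined for $t\in I=[0,T]$, are
\begin{itemize}\itemsep0pt
\item the displacement $u\in\R^3$,
\item a phase field $\chi$ in a closed convex set $K\subset\R^N$,
\item the concentrations $c$ in an open convex set $\cC\subset\R^m$,
\item the damage $d\in[0,1]$, nonincreasing in time,
\item the temperature $\theta\ge0$.
\end{itemize}
The elastic strain is $E=\varepsilon(u)-\bbE\chi$, where $\varepsilon(u)$ is the
symmetric gradient and $\bbE$ is linear. Theorem~4.2 of \cite{RT} gives weak
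solutions conserving the total energy when $\partial\Omega$ is $C^2$ and the local
free energy $\varphi$ and the toughness $\alpha$ have the form
\begin{equation}\label{old}
\varphi=\varphi_{\rm ME}(E,\chi,d)+\varphi_{\rm CH}(\chi,c)+\pTH(\chi,\theta),
\qquad \alpha=\alpha(\chi).
\end{equation}
Section~3 of \cite{RT} lists five obstacles behind this splitting. A coupling of
$E$ with $\theta$ or with $c$ seems to require a bound on $\nabla E$. A coupling
of $c$ with $\theta$ puts the distribution $\dot c$ into the heat source. A
coupling of $d$ with $\theta$ or with $c$ multiplies the measure $\dot d$ by a
discontinuous function. The last obstacle also excludes a toughness depending on
concentration or temperature, although such laws are used in computations
\cite{Castro,Zhang}.

Later works recover some of these couplings, mostly by changing the equations.
Roub\'\i\v cek treated damageable poroelastic media with diffusion of
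Cahn--Hilliard type \cite{R17a} or with strain gradients \cite{R17b}. Heinemann,
Kraus, Rocca and Rossi \cite{HKRR} couple $\theta$ linearly to strain,
concentration and damage. They use viscous laws and $p$-Laplacians with $p>3$ for
both $c$ and $d$, and they replace the heat equation by an entropy inequality and
an energy inequality. Lazzaroni, Rossi, Thomas and Toader \cite{LRTT}, building on
\cite{R10}, keep damage rate-independent and allow thermal expansion. In their
model there is no diffusant, the toughness is constant, and the entropy does not
depend on $d$. We know of no existence result in which rate-independent damage is
coupled to the unknown temperature through the free energy or the toughness.

Our main result, Theorem~\ref{main}, admits all five couplings simultaneously in
the equations of \cite{RT}, together with $\alpha=\alpha(E,\chi,c,d,\theta)$. The
local energy balance and the conservation of total energy hold as equalities. The
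domain is Lipschitz, the diffusant may have several components, and the stored
energy need be neither convex nor coercive in $E$.

The hypotheses do limit the behaviour at extreme states. The $c$--$\theta$ and
$d$--$\theta$ couplings act in a compact temperature interval, which is arbitrary.
Thermal stresses are bounded, and the driving force of damage is bounded in $c$.
On a compact range of states, every smooth and thermodynamically stable free energy
is covered (Example~\ref{ex-any}).

The central difficulty is the product $(\partial_d\varphi-\alpha)\dot d$. We define
it by forward difference quotients along adiabats, in the spirit of the stochastic
integrals of Russo--Vallois \cite{RV} and Marcus \cite{Marcus}. To show that the
approximations converge to this product, we first prove that the damage is
uniformly Lipschitz on a large set independent of time. This rests on a
Lewy--Stampacchia inequality. Such inequalities were used for irreversible
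evolutions in \cite{AK,AS}, and we use the lattice argument of \cite{GM}. A
Lipschitz extension of the damage, reminiscent of \cite{AF}, then serves as an
exponential weight in a relative-energy inequality. The relative energy is a
variant of the ballistic free energy of \cite{FN}.

Section~\ref{s-model} recalls the model and Section~\ref{s-ex} specifies the free
energy and gives examples. Section~\ref{s-main} states the hypotheses and the
theorem, which is proved in Section~\ref{s-proof}. A dot denotes any scalar
product, $a\wedge b=\min(a,b)$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. The
main symbols are:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$y=(E,\chi)$ & mechanical state & $X=(y,c,d,\theta)$ & local state\\
$e$, $w$ & internal energy, its thermal part & $c_{\rm v}$ & heat capacity\\
$\mu$ & chemical potential & $\bM$, $\bK$ & mobility, conductivity\\
$b=\partial_d\varphi-\alpha$ & net driving force of damage & $\fb$ & the measure $b\dot d$
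\end{tabular}
\end{center}

\section{The general model: balance equations and thermodynamics}\label{s-model}

Let $Y=\R^{3\times3}_{\rm sym}\times K$ and
$\cX=Y\times\cC\times[0,1]\times[0,\infty)$. The free energy is
$\varphi(X)+\frac{\kappa_1}2|\nabla\chi|^2+\frac{\kappa_2}2|\nabla d|^2$, and
\[
\mu=\partial_c\varphi,\qquad \eta=-\partial_\theta\varphi,\qquad
e=\varphi+\theta\eta,\qquad c_{\rm v}=\partial_\theta e,\qquad
b=\partial_d\varphi-\alpha .
\]
Write $N$ for normal cones and $j=\bM(X)\nabla\mu$. The balance laws and the
constitutive choices of \cite[Sections 2--3]{RT} give, in $Q=(0,T)\times\Omega$,
\begin{subequations}\label{sys}
\begin{align}
&\varrho\ddot u-\dv S=f,&& S=\partial_E\varphi+\bbD\dot E,\\
&\sigma-\kappa_1\Delta\chi+\partial_\chi\varphi-\bbE^\top S+N_K(\chi)\ni0,
&&\sigma\in\partial_{\dot\chi}\zeta(X,\dot\chi),\\
&\dot c-\dv j=0,\\
&N_{(-\infty,0]}(\dot d)+b-\kappa_2\Delta d+N_{[0,1]}(d)\ni0,\\
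&\dot e-\dv\big(\bK(X)\nabla\theta+\mu\cdot j\big)=P+b\,\dot d,
&&P=\partial_y\varphi\cdot\dot y+\bbD\dot E\cdot\dot E+\sigma\cdot\dot\chi.
\label{sys-e}
\end{align}
\end{subequations}
Here $\mu\cdot j=\sum_i\mu_ij_i\in\R^3$. On $\Sigma=(0,T)\times\Gamma$, where
$\Gamma=\partial\Omega$, and at $t=0$ we prescribe
\begin{equation}\label{bc}
\begin{gathered}
Sn=f_{\rm s},\quad \partial_n\chi=0,\quad jn=h_{\rm s},\quad\partial_nd=0,\quad
\bK\nabla\theta\cdot n=q_{\rm s},\\
(u,\dot u,\chi,c,d,\theta)(0)=(u_0,v_0,\chi_0,c_0,d_0,\theta_0).
\end{gathered}
\end{equation}
For smooth solutions, \eqref{sys-e} is equivalent to the entropy equation
\[
\theta\dot\eta-\dv(\bK\nabla\theta)
=\bbD\dot E\cdot\dot E+\sigma\cdot\dot\chi+j\cdot\nabla\mu+\alpha|\dot d|.
\]

Rate-independent damage can jump. During a jump, viscosity freezes $y$, and there
is no time for mass or heat to move. Thus \eqref{sys-e} reduces to
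$\dot e=b\dot d$. For $X=(y,c,d,\theta)$ and $0\le\delta\le d$ we therefore define
the \emph{adiabat} $X[\delta]=(y,c,\delta,\theta(\delta))$ and the energy change
$B$ by
\begin{equation}\label{adiabat}
\frac{{\rm d}\theta}{{\rm d}\delta}
=\frac{\theta\,\partial^2_{d\theta}\varphi-\alpha}{c_{\rm v}}(X[\delta]),
\quad X[d]=X,\qquad
B(X;\delta)=e(X[\delta])-e(X)=-\int_\delta^db(X[\delta'])\,{\rm d}\delta'.
\end{equation}

\section{Specialization and examples}\label{s-ex}

We fix any two temperatures $0<\theta_-<\theta_+<\infty$ and consider
\begin{equation}\label{new}
\begin{gathered}
\varphi=\pMC(y,c,d)+\pTH(y,\theta)+\pCO(y,c,d,\theta),\\
\pCO=0\ \text{ for }\theta\le\theta_-,\qquad
\pCO\text{ and }\alpha\text{ independent of $\theta$ for }\theta\ge\theta_+.
\end{gathered}
\end{equation}
The thermal part of the internal energy is $w=e-\pMC$. The following examples
comply with the hypotheses \eqref{ass} below.

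\begin{example}[Poroelastic rocks]
Let $\cC=(0,1)$, let the porosity $\varpi$ be a component of $\chi$, and let
\[
\pMC=\tfrac12\mathbb C(d)E\cdot E
+\tfrac12M(d)\big(\beta(d)\operatorname{tr}E-c+\varpi\big)^2
-k_0\log\big(c(1-c)\big).
\]
Here $\mathbb C\ge0$, $M\ge0$ and $\beta$ are smooth, and $k_0>0$ may be
arbitrarily small. The Biot term contains $c$ itself, so the auxiliary water
content and the penalization used in \cite{RT} are not needed.
\end{example}

\begin{example}[Swelling and hydrogen embrittlement]
With $\cC$, $\mathbb C$, $k_0$ as above and a constant swelling strain
$E_{\rm sw}$, take
\[
\pMC=\tfrac12\mathbb C(d)(E-cE_{\rm sw})\cdot(E-cE_{\rm sw})
-k_0\log\big(c(1-c)\big).
\]
The toughness may be any bounded nonnegative Lipschitz function of
$(y,c,d,\theta\wedge\theta_+)$. It can thus decrease with the hydrogen content and
increase with temperature.
\end{example}

\begin{example}[Any stable free energy on a compact range]\label{ex-any}
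Let $\mathcal B=\mathcal B_y\times\mathcal B_c\times[0,1]\times[\theta_a,\theta_b]$
be compact, with $\mathcal B_c$ convex and $\theta_a>0$. Let $\varphi^\circ$ be
smooth near $\mathcal B$, with $\partial^2_{cc}\varphi^\circ>0$ and
$\partial^2_{\theta\theta}\varphi^\circ<0$ there. Take a cut-off
$\xi=\xi_1(y)\xi_2(c)\xi_3(\theta)$ supported in this neighbourhood and equal to
$1$ near $\mathcal B$. Put $\cC=\R^m$ and
\[
\pMC=|c|^2+nk_1(c),\qquad \pTH=-\theta\log\theta-nk_2(\theta),\qquad
\pCO=\xi\,(\varphi^\circ-|c|^2+\theta\log\theta).
\]
Here $k_1=\sum_i((|c-c_i|^2-r_i^2)^+)^3$, for finitely many closed balls which
contain $\mathcal B_c$ and whose intersection misses
$\operatorname{supp}\nabla\xi_2$. The smooth convex function $k_2$ vanishes near
$0$. Its second derivative has compact support, vanishes on $[\theta_a,\theta_b]$
and is positive on $\operatorname{supp}\xi_3'$.

Off $\operatorname{supp}\nabla\xi_2$, the matrix $\partial^2_{cc}\varphi$
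dominates a convex combination of positive definite matrices. On that set it is
positive definite for large $n$. The same reasoning applies to $c_{\rm v}$. On
$\mathcal B$, the difference $\varphi-\varphi^\circ$ is an affine function of
$\theta$, which does not affect \eqref{sys}. We do not claim that solutions stay
in $\mathcal B$.
\end{example}

\section{Data qualification, weak solutions, and the main result}\label{s-main}

Throughout, $\epsilon>0$ and $C$ are generic constants. Besides \eqref{new}, we
assume on $\cX$:
\begin{subequations}\label{ass}
\begin{align}
&\Omega\text{ is a bounded Lipschitz domain},\quad\varrho,\kappa_1,\kappa_2>0,\quad
\bbD\text{ is symmetric positive definite};\\
&0\le\pMC\in C^2,\quad\partial^2_{cd}\pMC\in C^1,\quad
\pMC\to\infty\text{ as }c\to\partial\cC;\\
&|\partial_y\pMC|\le C(1+|y|+|c|),\quad|\partial^2_{yc}\pMC|\le C,\quad
\partial^2_{EE}\pMC\ge-C;\label{ass-y}\\
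&|\partial_d\pMC|\le C(1+|y|^2),\quad
|\partial^2_{yd}\pMC|+|\partial^2_{cd}\pMC|+|\partial^3_{cdd}\pMC|\le C(1+|y|);
\label{ass-d}\\
&|\partial^3_{ycd}\pMC|+|\partial^3_{ccd}\pMC|\le C,\quad
\pCO\in C^3\text{ has bounded derivatives of orders }0,\dots,3;\\
&\pTH\in C^2\text{ for }\theta>0,\quad\pTH(y,0)=0,\quad
|\partial_y\pTH|\le C(1\wedge\sqrt\theta),\quad|\partial^2_{EE}\pTH|\le C;
\label{ass-th}\\
&w\in C^1(\cX),\quad w|_{\theta=0}=0,\quad|\partial_yw|\le C,\quad
c_{\rm v}\text{ is Lipschitz};\label{ass-w}\\
&\partial^2_{cc}\varphi\ge\epsilon,\quad\epsilon\le c_{\rm v}\le C;\label{ass-st}\\
&\alpha\text{ is Lipschitz},\quad0\le\alpha\le C;\\
&\zeta\text{ is continuous},\ \ \zeta(X,\cdot)\text{ is strictly convex},\ \
\zeta(X,0)=0,\ \ \epsilon|v|^2\le\zeta(X,v)\le C(1+|v|^2);\label{ass-z}\\
&\bM,\bK\text{ are continuous, bounded, symmetric and uniformly positive definite}.
\end{align}
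\end{subequations}
The choice $\cC=\R^m$ is allowed. The right-hand side of the differential equation
in \eqref{adiabat} is bounded, Lipschitz, and nonpositive at $\theta=0$. Hence
$X[\delta]\in\cX$ and $B(X;\delta)$ are well defined and continuous.

Let $J(d)=\frac{\kappa_2}2\|\nabla d\|^2$. On $L^2(\Omega;\R^N)$ let
$\Phi(\chi)=\frac{\kappa_1}2\|\nabla\chi\|^2$ if $\chi\in H^1(\Omega;K)$, and
$\Phi(\chi)=\infty$ otherwise. A field $X:\Omega\to\cX$ with $d\in H^1(\Omega)$ is
\emph{semistable} if
\begin{equation}\label{semi}
J(d)\le J(\tilde d)+\int_\Omega B(X;\tilde d)\qquad
\text{for all }\tilde d\in H^1(\Omega)\text{ with }0\le\tilde d\le d .
\end{equation}
For the initial state $X_0$ and the loading we assume
\begin{subequations}\label{data}
\begin{align}
&u_0,\chi_0,d_0\in H^1,\quad v_0\in L^2,\quad X_0\in\cX\text{ a.e.},\quad
e(X_0)\in L^1(\Omega),\quad X_0\text{ is semistable};\\
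&f\in L^2(Q),\quad f_{\rm s},h_{\rm s}\in L^2(\Sigma),\quad
0\le q_{\rm s}\in L^1(\Sigma);\\
&\bar c(t):=\frac1{|\Omega|}\Big(\int_\Omega c_0+\int_0^t\!\!\int_\Gamma h_{\rm s}\Big)
\in\cC\quad\text{for all }t\in I.\label{mean}
\end{align}
\end{subequations}
We write $\langle\ell,v\rangle=\int_\Omega f\cdot v+\int_\Gamma f_{\rm s}\cdot v$.
As in \cite{MR,R10,RT}, the flow rule for damage is expressed by semistability and
an energy equality.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{sys}--\eqref{bc} consists of functions
\begin{gather*}
u\in H^1(I;H^1)\cap H^2(I;(H^1)^*),\quad \chi\in L^\infty(I;H^1)\cap H^1(I;L^2),
\quad\sigma\in L^2(Q),\\
c\in L^\infty(I;L^2)\cap H^1(I;(H^1)^*),\quad
d:I\to H^1\text{ bounded and nonincreasing},\\
\theta\in L^r(I;W^{1,r})\ \text{ for all }1\le r<5/4,
\end{gather*}
with $X\in\cX$ a.e., $e(X)\in L^\infty(I;L^1)$ and
$\mu=\partial_c\varphi(X)\in L^2(I;H^1)$, such that $u,\dot u,\chi,c,d$ take their
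initial values and the following hold.
\begin{enumerate}
\item[(i)] For a.a.\ $t$ and all $v\in H^1(\Omega;\R^3)$, $z\in H^1(\Omega;\R^m)$,
\begin{gather*}
\langle\varrho\ddot u,v\rangle+\int_\Omega S\cdot\varepsilon(v)=\langle\ell,v\rangle,
\qquad
\langle\dot c,z\rangle+\int_\Omega j\cdot\nabla z=\int_\Gamma h_{\rm s}\cdot z,\\
\bbE^\top S-\partial_\chi\varphi(X)-\sigma\in\partial\Phi(\chi),\qquad
\sigma\in\partial_{\dot\chi}\zeta(X,\dot\chi)\ \text{ a.e.}
\end{gather*}
\item[(ii)] Put $X(t)=X_0$ for $t<0$. There is a finite measure $\fb$ on
$[0,T)\times\overline\Omega$ such that, for all $z\in C(\overline Q)$ with $z(T)=0$,
\begin{equation}\label{power}
\int z\,{\rm d}\fb=\lim_{h\to0+}\frac1h\int_Qz(t)\,B\big(X(t-h);d(t)\big).
\end{equation}
\item[(iii)] For a.a.\ $t$, the field $X(t)$ is semistable and
\begin{equation}\label{dam-bal}
J(d(t))+\fb([0,t]\times\overline\Omega)=J(d_0).
\end{equation}
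\item[(iv)] For all $z\in C^1(\overline Q)$ with $z(T)=0$,
\begin{equation}\label{en-weak}
\int_Q\big((\bK\nabla\theta+\mu\cdot j)\cdot\nabla z-e(X)\dot z-Pz\big)
=\int z\,{\rm d}\fb+\int_\Sigma(q_{\rm s}+\mu\cdot h_{\rm s})z+\int_\Omega e(X_0)z(0).
\end{equation}
\end{enumerate}
\end{definition}

The measure $\fb$ is not an additional unknown, since \eqref{power} determines it
from $X$. For smooth solutions it equals $b(X)\dot d$.

\begin{theorem}\label{main}
Assume \eqref{new}, \eqref{ass} and \eqref{data}. Then \eqref{sys}--\eqref{bc} has
a weak solution. Its total energy
$\mathcal E=\frac\varrho2\|\dot u\|^2+\int_\Omega e(X)+\Phi(\chi)+J(d)$ satisfies,
for a.a.\ $t\in I$,
\begin{equation}\label{total}
\mathcal E(t)=\mathcal E(0)+\int_0^t\Big(\langle\ell,\dot u\rangle
+\int_\Gamma(q_{\rm s}+\mu\cdot h_{\rm s})\Big).
\end{equation}
\end{theorem}

\begin{remark}[The hypotheses in the decoupled case]
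Under \eqref{old}, three technical conditions in \eqref{ass} go beyond those of
\cite{RT}. They are the growth bounds \eqref{ass-d}, the rate $\sqrt\theta$ in
\eqref{ass-th}, and the regularity of $w$ and $c_{\rm v}$ in \eqref{ass-w}. We have
also made explicit the continuity and normalization of $\zeta$ and the symmetry of
$\bbD,\bM,\bK$. Remark~\ref{rem-old} compares the two notions of solution.
\end{remark}

\section{Time discretisation and proof of the existence theorem}\label{s-proof}

The proof has three parts.
\begin{itemize}\itemsep0pt
\item A scheme with four fractional steps satisfies an exact local energy balance
and local entropy inequalities. These give the a-priori estimates.
\item Compactness of $\theta$ and $\mu$ comes from time translates, as in
\cite{AL}. It needs no information on $\nabla E$. Viscosity then gives compactness
of $E$, and hence of $c$.
\item A relative-energy inequality identifies the limit of the discrete power of
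damage.
\end{itemize}
We use the compactness criteria of Aubin--Lions--Simon \cite{Simon}. We also use
Ioffe's theorem \cite{Ioffe}: the integral of a nonnegative Carath\'eodory
integrand, convex in its last argument, is lower semicontinuous under weak $L^1$
convergence of that argument and convergence in measure of the others.

Since the entropy $\eta$ is singular at $\theta=0$, we work with substitutes. Let
\[
\Theta(\theta)=\theta+\frac{((\theta_--\theta)^+)^2}{4\theta_-},\qquad
a_0=\frac1\Theta,\qquad
a_\lambda=\begin{cases}a_0,&\theta\le\theta_+,\\
\frac1{2\theta_+}\big(1+(\theta_+/\theta)^\lambda\big),&\theta\ge\theta_+,\end{cases}
\quad(0<\lambda<1).
\]
Then $\frac12\le\Theta'\le1$, and each $a_\lambda$ is Lipschitz, decreasing and at
most $4/\theta_-$. For $\lambda>0$ we have $a_\lambda\ge1/(2\theta_+)$ and
$|a_\lambda'|\ge\epsilon_\lambda(1+\theta)^{-1-\lambda}$. Define
\[
H_\lambda(X)=\int_0^\theta a_\lambda(\vartheta)\,c_{\rm v}(y,c,d,\vartheta)\,{\rm d}\vartheta,
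\qquad H=H_0,\qquad U=(c,H).
\]
Where $\partial_\theta\pCO\ne0$ we have $\theta a_\lambda=1$. So
$H_\lambda+\partial_\theta\pCO$ depends only on $(y,\theta)$, which gives the Gibbs
relation
\begin{equation}\label{gibbs}
{\rm d}H_\lambda=a_\lambda(\theta)\,
({\rm d}e-\mu\cdot{\rm d}c-\partial_d\varphi\;{\rm d}d)\qquad\text{at fixed }y.
\end{equation}
We may use $w$ instead of $\theta$ as a variable; $\theta$ is a Lipschitz function
of $(y,c,d,w)$. In these variables
\begin{equation}\label{Hy}
\partial_wH_\lambda=a_\lambda(\theta),\qquad
\partial_yH_\lambda=-\int_0^\theta a_\lambda'(\vartheta)\,
\partial_yw(y,c,d,\vartheta)\,{\rm d}\vartheta .
\end{equation}
In particular $H_\lambda$ is Lipschitz. Also $0\le H\le C\log(2+\theta)$.

By \eqref{ass}, $\pMC\le C(1+|y|^2)$ for $c$ in a compact subset of $\cC$.
Moreover $c\mapsto\partial_c\varphi$ maps $\cC$ bijectively onto $\R^m$. By uniform
convexity, its inverse $\gamma(y,d,\mu,\theta)$ satisfies
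\begin{equation}\label{gamma}
|\gamma-\gamma'|\le C\big(|y-y'|+(1+|y|)|d-d'|+|\mu-\mu'|
+|\theta\wedge\theta_+-\theta'\wedge\theta_+|\big),
\end{equation}
where $\gamma'$ is the value at the primed arguments. Uniform convexity and
$\pMC\ge0$ also give
\begin{equation}\label{coerc}
|c|^2\le C(1+|y|^2+\pMC),\qquad\pMC\le C(1+|y|^2+|\partial_c\varphi|^2).
\end{equation}
The sets $\{|y|+e\le n\}$ are therefore compact in $\cX$.

Let $X\in\cX$ and $V=(\tilde\mu,\tilde\Theta)$ with $\tilde\mu\in\R^m$ and
$\tilde\Theta=\Theta(\tilde\theta)$, $\tilde\theta\ge0$. Put
$\tilde c=\gamma(y,d,\tilde\mu,\tilde\theta)$,
$\tilde X=(y,\tilde c,d,\tilde\theta)$ and $\tilde U=U(\tilde X)$. The
\emph{relative energy} is
\[
D(X|V)=e(X)-e(\tilde X)-V\cdot(U-\tilde U).
\]
For $R\ge\theta_++2$ let $X^R=(y,c,d,\theta\wedge R)$ and
$e_R(X)=\int_0^\theta(1-R/\vartheta)^+c_{\rm v}\,{\rm d}\vartheta$. Finally, define
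functions of $(y,d,V)$ by
\begin{gather*}
W_2=\frac{\Theta'\,(\theta\,\partial^2_{d\theta}\varphi-\alpha)}{c_{\rm v}}(\tilde X),
\qquad
W_1=\partial^2_{cd}\varphi(\tilde X)+W_2\,\partial^2_{c\theta}\varphi(\tilde X),\\
W=(W_1,W_2),\qquad W^R=\big(W_1,\,(1\wedge(R-\tilde\Theta)^+)W_2\big).
\end{gather*}
Thus $W$ is the rate of change of $(\mu,\Theta)$ along an adiabat. By \eqref{ass}
and \eqref{gamma}, $W^R$ is Lipschitz in $(y,V)$. Its size and its Lipschitz
constant in $d$ are at most $C(1+|y|)$. These constants do not depend on $R$.

\begin{lemma}[\textsc{Properties of the relative energy}]\label{lem-D}
Let $\tilde\Theta\le R$. With $\epsilon$, $C$, $C_0$ independent of $R$,
\begin{equation}\label{D-bounds}
\begin{gathered}
\epsilon\Big(|c-\tilde c|^2+\frac{|\theta-\tilde\theta|^2}{1+\theta+\tilde\theta}\Big)
\le D\le C_R\big(1+e(X)+|y|^2+|\tilde\mu|^2\big),\\
D(X|V)\ge D(X^R|V)+e_R(X),
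\end{gathered}
\end{equation}
and $D(X|V)=e_R(X)$ for $V=(\partial_c\varphi(X),\Theta\wedge R)$. In the variables
$(y,c,d,w)$,
\begin{equation}\label{D-der}
\partial_VD=\tilde U-U,\qquad
|\partial_yD|+|\partial_wD|\le C_R|c-\tilde c|+C|1-\tilde\Theta/\Theta|.
\end{equation}
The derivative of $D(\cdot|V)$ along the adiabat through $X$ is
\begin{equation}\label{Lambda}
\Lambda=\partial_d\varphi(X)-\partial_d\varphi(\tilde X)
-\alpha(X)(1-\tilde\Theta/\Theta)\ \ge\ -C(1+|y|^2).
\end{equation}
For every $y'\in Y$,
\begin{equation}\label{D-key}
|U-\tilde U|^2\le C_0D,\qquad
\big|\Lambda-W^R(y',d,V)\cdot(U-\tilde U)\big|\le C_0\big(D+|y-y'|^2+1/R\big).
\end{equation}
Finally, if $[\,\cdot\,]$ denotes the difference between any two states, then
\begin{equation}\label{mono}
|[c]|^2+|[\theta\wedge R]|^2\le C_R\big([\mu]\cdot[c]+[\Theta\wedge R][H]\big)
+C_R'\big(|[y]|^2+(1+|y|^2)|[d]|^2\big).
\end{equation}
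\end{lemma}

\begin{proof}
Pass from $\tilde X$ to $X$ through $(y,c,d,\tilde\theta)$. By \eqref{gibbs},
\[
D=\Big(\varphi(y,c,d,\tilde\theta)-\varphi(\tilde X)-\tilde\mu\cdot(c-\tilde c)\Big)
+\int_{\tilde\theta}^\theta\Big(1-\frac{\tilde\Theta}{\Theta(\vartheta)}\Big)
c_{\rm v}(y,c,d,\vartheta)\,{\rm d}\vartheta .
\]
With \eqref{ass-st}, this gives the lower bounds and the identity $D=e_R$. The
upper bound follows from the definition of $D$, \eqref{gamma} and \eqref{coerc}.

In particular, $\tilde X$ is the unique minimizer of $e-V\cdot U$ at fixed $(y,d)$,
and it depends continuously on $(y,d,V)$. The minimal value may therefore be
differentiated with the minimizer frozen. This gives $\partial_VD$, formula
\eqref{Lambda}, $\partial_wD=1-\tilde\Theta/\Theta$, and
\[
\partial_yD=\partial_y\pMC(X)-\partial_y\pMC(\tilde X)
-\tilde\Theta\big(\partial_yH(X)-\partial_yH(\tilde X)\big).
\]
By \eqref{Hy}, the last difference is at most
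$C|c-\tilde c|+C|1/\Theta-1/\tilde\Theta|$. This proves \eqref{D-der}.

For \eqref{D-key} it suffices to show that
\begin{equation}\label{aux}
|\Lambda-W\cdot(U-\tilde U)|+|H-\tilde H|^2\le CD,\qquad
|H-\tilde H|\le C(D+1/\tilde\Theta).
\end{equation}
Indeed, $W^R$ is Lipschitz in $y$, and it differs from $W$ only in the bounded
second component and only for $\tilde\Theta>R-1$.

Suppose first that $|\theta-\tilde\theta|\ge\tilde\Theta/2$. Then
$D\ge\epsilon(1+\theta+\tilde\theta+|c-\tilde c|^2)$. The expression
$\Lambda-W\cdot(U-\tilde U)$ consists of the Taylor remainder of $\partial_d\pMC$
in $c$, which is $O(|c-\tilde c|^2)$, and of terms bounded by
$C(1+\theta+\tilde\theta+|c-\tilde c|)$. Since $H$ grows logarithmically,
\eqref{aux} follows.

Now let $|\theta-\tilde\theta|<\tilde\Theta/2$. Between $X$ and $\tilde X$,
$\Theta$ is comparable with $\tilde\Theta$. There, by \eqref{new}, the derivatives
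of $\pCO$ that involve $\theta$ are $O(1/\tilde\Theta)$. Hence
\[
|H-\tilde H|\le C(|c-\tilde c|+|\theta-\tilde\theta|)/\tilde\Theta
\le C(D/\tilde\Theta)^{1/2}.
\]
Let $\Lambda_0(c,\theta)$ be $\Lambda-W\cdot(U-\tilde U)$ with $\alpha(X)$ replaced
by $\alpha(\tilde X)$. The replacement costs at most
$C(|c-\tilde c|+|\theta-\tilde\theta|)|\theta-\tilde\theta|/\tilde\Theta\le CD$.
We have
\[
\partial_c\Lambda_0=\partial^2_{cd}\varphi+W_2\partial^2_{c\theta}\varphi-W_1,\qquad
\partial_\theta\Lambda_0=\partial^2_{d\theta}\varphi
-\alpha(\tilde X)\tilde\Theta\Theta'/\Theta^2-W_2c_{\rm v}/\Theta .
\]
Both derivatives vanish at $\tilde X$, and so does $\Lambda_0$. The first has
Lipschitz constant $C$ in $c$. All the other Lipschitz constants are
$O(1/\tilde\Theta)$. Thus
$|\Lambda_0|\le C(|c-\tilde c|^2+|\theta-\tilde\theta|^2/\tilde\Theta)\le CD$, and
\eqref{aux} holds again.

For \eqref{mono}, let first $[y]=0$ and $[d]=0$. Truncating both temperatures at
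$R$ does not change $\mu$. It does not increase $[\Theta\wedge R][H]$, because
$H(X)-H(X^R)$ is independent of $c$ and nondecreasing in $\theta$. For the
truncated states, $[\mu]\cdot[c]+[\Theta][H]$ is the sum of their two mutual
relative energies, so \eqref{D-bounds} applies. Changing $(y,d)$ changes $\mu$ and
$H$ by at most $C(|[y]|+(1+|y|)|[d]|)$, and Young's inequality concludes the proof.
\end{proof}

We now define the scheme. Let $T/\tau\in\mathbb N$ and $t_k=k\tau$. Let
$\ell^k,h_{\rm s}^k,q_{\rm s}^k$ be the averages of the data over $(t_{k-1},t_k)$.
Write $\dot y^k=(y^k-y^{k-1})/\tau$ and $v^k=(u^k-u^{k-1})/\tau$, with $v^0=v_0$.
Starting from $X^0=X_0$, we pass through the states
\[
X^{k-1}=X^{k,0}\to X^{k,1}\to X^{k,2}\to X^{k,3}\to X^k .
\]
Superscripts on $e,w,H,\theta$ refer to these states. We put
$\bM^k=\bM(X^{k-1})$ and $\bK^k=\bK(X^{k-1})$.

\medskip\noindent\emph{Fractional step 1 (mechanics).}
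With a discrete gradient as in \cite{MQR}, set
\[
p^k=(p^k_E,p^k_\chi)
=\int_0^1\partial_y\pMC(y^{k-1}+\xi\tau\dot y^k,c^{k-1},d^{k-1})\,{\rm d}\xi
+\partial_y(\pTH+\pCO)(X^{k-1}),
\]
and $S^k=p_E^k+\bbD\dot E^k$. Find $u^k,\chi^k$ and
$\sigma^k\in\partial_{\dot\chi}\zeta(X^{k-1},\dot\chi^k)$ such that, for all
$v\in H^1$,
\begin{equation}\label{d-mech}
\int_\Omega\Big(\varrho\frac{v^k-v^{k-1}}\tau\cdot v+S^k\cdot\varepsilon(v)\Big)
=\langle\ell^k,v\rangle,\qquad
\bbE^\top S^k-p^k_\chi-\sigma^k\in\partial\Phi(\chi^k).
\end{equation}
Define $X^{k,1}=(y^k,c^{k-1},d^{k-1},\theta^{k,1})$ by $w^{k,1}=w^{k-1}+\tau r^k$,
where
\[
r^k=\bbD\dot E^k\cdot\dot E^k+\sigma^k\cdot\dot\chi^k
+\partial_y(\pTH+\pCO)(X^{k-1})\cdot\dot y^k .
\]

\noindent\emph{Fractional step 2 (isentropic diffusion).}
In analogy with the adiabatic split of \cite{ArS}, find
$X^{k,2}=(y^k,c^k,d^{k-1},\theta^{k,2})$ such that, weakly,
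\begin{equation}\label{d-diff}
H^{k,2}=H^{k,1},\quad\mu^k=\partial_c\varphi(X^{k,2}),\quad j^k=\bM^k\nabla\mu^k,
\quad c^k-c^{k-1}=\tau\dv j^k,\quad j^kn=h^k_{\rm s}.
\end{equation}
Put $\beta^k=e^{k,1}-e^{k,2}+\mu^k\cdot(c^k-c^{k-1})$.

\medskip\noindent\emph{Fractional step 3 (heat conduction).}
Find $X^{k,3}=(y^k,c^k,d^{k-1},\theta^{k,3})$ such that, weakly,
\begin{equation}\label{d-heat}
w^{k,3}-\tau\dv(\bK^k\nabla\theta^{k,3})=w^{k,2}+\beta^k+\tau j^k\cdot\nabla\mu^k,
\qquad\bK^k\nabla\theta^{k,3}\cdot n=q^k_{\rm s}.
\end{equation}

\noindent\emph{Fractional step 4 (adiabatic damage).}
Let $d^k$ minimize $J(\tilde d)+\int_\Omega B(X^{k,3};\tilde d)$ over
$0\le\tilde d\le d^{k-1}$. Put $X^k=X^{k,3}[d^k]$ and $B^k=B(X^{k,3};d^k)$.

\begin{lemma}[\textsc{Existence of discrete solutions}]\label{lem-ex}
For small $\tau$ the scheme has a solution with $u^k,\chi^k,\mu^k,d^k\in H^1$ and
$\theta^{k,3}\in W^{1,6/5}$. All states lie in $\cX$ a.e.\ and have integrable
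energy, and $X^k$ is semistable. Moreover
\begin{equation}\label{d-incr}
\beta^k\ge\epsilon|c^k-c^{k-1}|^2,\qquad e^{k,1}-e^{k-1}=\tau P^k,\qquad
e^k-e^{k,3}=B^k,
\end{equation}
where $P^k=p^k\cdot\dot y^k+\bbD\dot E^k\cdot\dot E^k+\sigma^k\cdot\dot\chi^k$.
Writing $\theta=\theta^{k,3}$, we have for Lipschitz $z$
\begin{equation}\label{d-en}
\int_\Omega z(e^{k,3}-e^{k,1})
=-\tau\int_\Omega(\bK^k\nabla\theta+\mu^k\cdot j^k)\cdot\nabla z
+\tau\int_\Gamma z(q^k_{\rm s}+\mu^k\cdot h^k_{\rm s}).
\end{equation}
If $\lambda=0$ and $0\le z\in H^1\cap L^\infty$, or if $\lambda>0$ and $z=1$, then
\begin{align}
\int_\Omega z(H_\lambda^{k,3}-H_\lambda^{k,1})\ge{}&
\int_\Omega z\Big(a_\lambda(\theta)(\beta^k+\tau j^k\cdot\nabla\mu^k)
+\tau|a_\lambda'(\theta)|\bK^k\nabla\theta\cdot\nabla\theta
+\epsilon|a_\lambda(\theta)-a_\lambda(\theta^{k,2})|^2\Big)\nonumber\\
&-\tau\int_\Omega a_\lambda(\theta)\bK^k\nabla\theta\cdot\nabla z
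+\tau\int_\Gamma z\,a_\lambda(\theta)q^k_{\rm s}.\label{d-ent}
\end{align}
\end{lemma}

\begin{proof}
\emph{Mechanics.} As a function of $y^k$, the vector $p^k$ is the gradient of a
potential $G$ vanishing at $y^{k-1}$. By \eqref{ass-y},
$\partial^2_{EE}G\ge-C$, and $|G|\le C|y-y^{k-1}|^2$ up to an integrable function.
For small $\tau$, the functional
\[
\int_\Omega\Big(\frac{\varrho|u-u^{k-1}-\tau v^{k-1}|^2}{2\tau^2}
+\frac{\bbD(E-E^{k-1})\cdot(E-E^{k-1})}{2\tau}
+\tau\zeta\Big(X^{k-1},\frac{\chi-\chi^{k-1}}\tau\Big)+G\Big)
+\Phi(\chi)-\langle\ell^k,u\rangle
\]
is coercive on $H^1\times H^1$ by Korn's inequality, and its integrand is convex in
$E$. So it has a minimizer. The $\zeta$-term is convex and continuous on $L^2$, so
the sum rule gives \eqref{d-mech}. By \eqref{ass-z},
$\sigma^k\cdot\dot\chi^k\ge\epsilon|\dot\chi^k|^2$ and
$|\sigma^k|\le C(1+|\dot\chi^k|)$. Hence
\begin{equation}\label{r}
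\epsilon|\dot y^k|^2-C(1\wedge w^{k-1})\le r^k\le C(1+|\dot y^k|^2),
\end{equation}
and $w^{k,1}\ge(1-C\tau)w^{k-1}\ge0$. The choice of $p^k$ gives
$e^{k,1}-e^{k-1}=\tau P^k$.

\emph{Diffusion.} Let $\hat e(x,c)$ be the value of $e$ at $(y^k,c,d^{k-1})$ and
$H=H^{k,1}(x)$. By \eqref{gibbs} and \eqref{D-bounds}, $\hat e$ is uniformly convex
in $c$ with gradient $\partial_c\varphi$. Along this isentrope all $H_\lambda$ are
constant, and $c_{\rm v}{\rm d}\theta=\theta\partial^2_{c\theta}\varphi\cdot{\rm d}c$,
so $|{\rm d}\theta|\le C|{\rm d}c|$. The conjugate $\hat e^*$ has a Lipschitz
gradient with values in $\cC$. By \eqref{mean} and \eqref{coerc},
\[
\mu\cdot\bar c(t_k)+\epsilon|\mu|-C(1+|y^k|^2+\theta^{k,1})\le\hat e^*(\mu)
\le C(1+|y^k|^2+|\mu|^2).
\]
By induction, $c^{k-1}$ has mean $\bar c(t_{k-1})$. So the functional
$\mu\mapsto\int_\Omega\mu\cdot(\bar c(t_k)-c^{k-1})-\tau\int_\Gamma\mu\cdot h^k_{\rm s}$
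vanishes on constants. By Poincar\'e's inequality,
\[
\int_\Omega\Big(\hat e^*(\mu)-\mu\cdot c^{k-1}
+\frac\tau2\bM^k\nabla\mu\cdot\nabla\mu\Big)-\tau\int_\Gamma\mu\cdot h^k_{\rm s}
\]
is thus coercive on $H^1$. Its minimizer $\mu^k$ and
$c^k=\partial_\mu\hat e^*(\mu^k)\in L^2$ solve \eqref{d-diff}. The energy
$e^{k,2}=\mu^k\cdot c^k-\hat e^*(\mu^k)$ is integrable. Uniform convexity gives the
bound on $\beta^k$.

\emph{Heat.} The data in \eqref{d-heat} are nonnegative and integrable. Truncate
them at height $n$ and extend $w$ oddly to negative temperatures. The resulting
strongly monotone problems have solutions $\theta_n\in H^1$. By comparison,
$0\le\theta_n\le\theta_{n+1}$. Testing by $1$ shows that $\theta_n$ converges in
$L^1$. Testing by $a_\lambda(\theta_n)$ bounds $(1+\theta_n)^{(1-\lambda)/2}$ in
$H^1$ for each $\lambda\in(0,1)$. By the Sobolev and H\"older inequalities,
$\theta_n$ is then bounded in $W^{1,6/5}$, and its limit $\theta$ solves
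\eqref{d-heat}. Adding \eqref{d-diff} tested by $z\mu^k$ gives \eqref{d-en}.

Next test the truncated problem by $za_\lambda(\theta_n)$ and let $n\to\infty$.
The quadratic term is lower semicontinuous, and $a_0(\theta_n)\nabla\theta_n$
converges weakly in $L^2$. We obtain \eqref{d-ent}, because
$H^{k,2}_\lambda=H^{k,1}_\lambda$ and
\[
H^{k,3}_\lambda-H^{k,2}_\lambda-a_\lambda(\theta)(w^{k,3}-w^{k,2})
=\int_{\theta^{k,2}}^\theta\big(a_\lambda(\vartheta)-a_\lambda(\theta)\big)
c_{\rm v}\,{\rm d}\vartheta
\ge\epsilon|a_\lambda(\theta)-a_\lambda(\theta^{k,2})|^2 .
\]
The last inequality uses $c_{\rm v}\ge\epsilon|a_\lambda'|$.

\emph{Damage.} The function $B(X^{k,3};\cdot)$ has Lipschitz constant
$C(1+|y^k|^2)\in L^1$, so the direct method applies. Semistability follows from
$B(X^{k,3};\tilde d)=B^k+B(X^k;\tilde d)$ for $\tilde d\le d^k$.
\end{proof}

Let $u_\tau$ and $y_\tau=(E_\tau,\chi_\tau)$ be the piecewise affine interpolants.
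For $i=0,\dots,3$ let $X^i_\tau=X^{k,i}$ on $[t_{k-1},t_k)$. These four functions
have the same damage component $d_\tau$. We put $X^0_\tau(T)=X^{T/\tau}$,
$X^0_\tau(t)=X_0$ for $t<0$, and $\theta_\tau=\theta^3_\tau$. The functions
$\mu_\tau,\sigma_\tau,p_\tau,P_\tau$ are piecewise constant in the same way.

\begin{lemma}[\textsc{First estimates}]\label{lem-est}
For small $\tau$, the following are bounded uniformly in $\tau$:
\begin{gather*}
u_\tau\text{ in }W^{1,\infty}(I;L^2)\cap H^1(I;H^1),\quad y_\tau\text{ in }H^1(I;L^2),
\quad\chi_\tau,d_\tau\text{ in }L^\infty(I;H^1),\\
c^i_\tau\text{ in }L^\infty(I;L^2),\quad e(X^i_\tau)\text{ in }L^\infty(I;L^1),\quad
\mu_\tau\text{ in }L^2(I;H^1),\\
\nabla\theta_\tau/\Theta(\theta_\tau)\text{ in }L^2(Q),\quad
\theta_\tau\text{ in }L^r(I;W^{1,r})\text{ for }r<5/4 .
\end{gather*}
Moreover $X^i_\tau-X^3_\tau\to0$ in measure and $c^0_\tau-c^3_\tau\to0$ in $L^2(Q)$.
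\end{lemma}

\begin{proof}
Test \eqref{d-mech} by $\tau v^k$ and $\tau\dot\chi^k$, and compare $d^k$ with
$d^{k-1}$. This gives
\begin{gather}
\tfrac\varrho2\|v^k\|^2+\Phi(\chi^k)+\tau\int_\Omega P^k
\le\tfrac\varrho2\|v^{k-1}\|^2+\Phi(\chi^{k-1})+\tau\langle\ell^k,v^k\rangle,
\label{d-mb}\\
J(d^k)+\int_\Omega B^k\le J(d^{k-1}).\label{d-db}
\end{gather}
By \eqref{d-incr} and \eqref{d-en}, the discrete total energy therefore satisfies
\[
\mathcal E^k-\mathcal E^{k-1}\le\tau\langle\ell^k,v^k\rangle
+\tau\int_\Gamma(q^k_{\rm s}+\mu^k\cdot h^k_{\rm s}).
\]
Korn's inequality gives $\|v^k\|_{H^1}\le C(\|v^k\|+\|\dot y^k\|)$. Convexity of
$\pMC+\pCO$, applied at the points of a small ball around $\bar c(t_k)$, gives
$\epsilon|\mu^k|\le\mu^k\cdot(c^k-\bar c(t_k))+C(1+|y^k|^2)$. Since
$c^k-\bar c(t_k)$ has mean zero,
\begin{equation}\label{mu-mean}
\|\mu^k\|_{H^1}\le C\big(1+\|y^k\|^2+(1+\|c^k\|)\|\nabla\mu^k\|\big).
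\end{equation}

Fix $\lambda\in(0,1)$. By \eqref{Hy} and \eqref{r},
$H^{k,1}_\lambda-H^{k-1}_\lambda\ge\tau(\epsilon|\dot y^k|^2-C)$. By \eqref{gibbs}
and $\alpha\ge0$, $H^k_\lambda\ge H^{k,3}_\lambda$. Put
\[
\mathcal L^k=\mathcal E^k+\|y^k\|^2-\frac{\theta_-}8\int_\Omega H^k_\lambda
\ \ge\ \tfrac12\mathcal E^k+\|y^k\|^2 .
\]
Combining these facts with \eqref{d-ent}, \eqref{coerc} and Young's inequality, we
obtain
\begin{multline*}
\mathcal L^k-\mathcal L^{k-1}
+\epsilon\tau\Big(\|\dot y^k\|^2+\|\nabla\mu^k\|^2
+\int_\Omega\frac{|\nabla\theta^{k,3}|^2}{(1+\theta^{k,3})^{1+\lambda}}\Big)
+\epsilon\|c^k-c^{k-1}\|^2\\
+\epsilon\|a_\lambda(\theta^{k,3})-a_\lambda(\theta^{k,2})\|^2
\le C(1+\mathcal L^k)\int_{t_{k-1}}^{t_k}
\big(1+\|\ell\|^2_{(H^1)^*}+\|h_{\rm s}\|^2_{L^2(\Gamma)}+\|q_{\rm s}\|_{L^1(\Gamma)}\big).
\end{multline*}
The last integral is small uniformly in $k$. The discrete Gronwall lemma bounds
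$\mathcal L^k$ and the sums of the dissipative terms. Then \eqref{mu-mean} bounds
$\mu_\tau$. For the intermediate states we use \eqref{d-incr} and
\[
|\theta^{k,1}-\theta^{k-1}|\le C\tau(1+|\dot y^k|^2),\qquad
|\theta^{k,2}-\theta^{k,1}|\le C|c^k-c^{k-1}| .
\]
These bound their energies and show that $\theta^0_\tau-\theta^1_\tau$ and
$\theta^1_\tau-\theta^2_\tau$ tend to $0$ in $L^1(Q)$. Also
$a_\lambda(\theta^3_\tau)-a_\lambda(\theta^2_\tau)\to0$ in $L^2(Q)$, and both
temperatures are bounded in $L^1$. Hence $\theta^3_\tau-\theta^2_\tau\to0$ in
measure.

Finally we interpolate as in \cite{BG}. The bounds on
$(1+\theta_\tau)^{(1-\lambda)/2}$ in $L^2(I;H^1)$ and on $\theta_\tau$ in
$L^\infty(I;L^1)$ bound $\theta_\tau$ in $L^{5/3-\lambda}(Q)$. For small $\lambda$,
H\"older's inequality then bounds $\nabla\theta_\tau$ in $L^r(Q)$.
\end{proof}

\begin{lemma}[\textsc{Further estimates}]\label{lem-est2}
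The family $U(X^3_\tau)$ is relatively compact in $L^2(I;(H^1)^*)$, and
$|\mu_\tau|^2$ is equi-integrable on $Q$.
\end{lemma}

\begin{proof}
The first and fourth fractional steps change $H$ by at most
$C\tau(1+|\dot y^k|^2)$ and $C(d^{k-1}-d^k)$. These changes have bounded sums in
$L^1(\Omega)$. Hence $\sum_k\int_\Omega(H^{k,3}-H^{k,1})\le C$. For $|z|\le1$,
inequality \eqref{d-ent} with the test functions $1\pm z$ gives
\[
\Big|\int_\Omega z(H^{k,3}-H^{k,1})\Big|\le\int_\Omega(H^{k,3}-H^{k,1})
+C\tau\|a_0(\theta^{k,3})\nabla\theta^{k,3}\|\,\|\nabla z\| .
\]
Together with \eqref{d-diff}, this bounds $U(X^3_\tau)$ in
${\rm BV}(I;(W^{1,4})^*)$. It is also bounded in $L^\infty(I;L^2)$, which gives the
compactness.

The function $\partial_c\varphi$ is bounded on the compact sets $\{|y|+e\le n\}$.
So $|\{|\mu_\tau(t)|>n\}|\to0$ as $n\to\infty$, uniformly in $t$ and $\tau$. Now use
$\int_A|\mu_\tau(t)|^2\le|A|^{2/3}\|\mu_\tau(t)\|^2_{L^6}$.
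\end{proof}

\begin{lemma}[\textsc{Lipschitz replacement of the damage}]\label{lem-lip}
Suppose that, along a sequence $\tau\to0$, all the functions $B(X^{k,3}(x);\cdot)$
and $B(X_0(x);\cdot)$ have Lipschitz constant $g(x)$, for one $g\in L^1(\Omega)$.
Suppose also that $d_\tau(t)\rightharpoonup d(t)$ in $H^1$ for every $t$. Then
there are compact sets $F\subset\Omega$, with $|\Omega\setminus F|$ arbitrarily
small, having the following property. There exist $L<\infty$ and functions
$\hat d_\tau$ with values in $[0,1]$ such that
\begin{enumerate}\itemsep0pt
\item[(a)] $\hat d_\tau$ is $L$-Lipschitz in $x$, nonincreasing in $t$, and equal
to some $\hat d^k$ on $[t_k,t_{k+1})$;
\item[(b)] $\hat d_\tau(t)=d_\tau(t)$ a.e.\ on $F$, for all $t$;
\item[(c)] $\hat d_\tau$ converges strongly in $L^2(I;H^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le z\in H^1\cap L^\infty$ and $\xi>0$. Compare $d^k$ with $(d^k-\xi z)^+$,
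using semistability if $k=0$, and let $\xi\to0$. This gives
\[
\kappa_2\int_\Omega\nabla d^k\cdot\nabla z\le\int_\Omega gz .
\]
In particular, $\nu(z):=\int_\Omega(2gz-\kappa_2\nabla d_0\cdot\nabla z)$ satisfies
$\nu(z)\ge\int_\Omega gz$.

We claim that $-\kappa_2\int_\Omega\nabla d^k\cdot\nabla z\le\nu(z)$ for all such
$z$. This is clear for $k=0$. Assume it for $k-1$. Let $d^k+z_1$ be the minimum and
$d^{k-1}+z_2$ the maximum of $d^k+\xi z$ and $d^{k-1}$. Then $z_1,z_2\ge0$ and
$z_1+z_2=\xi z$. Minimality of $d^k$ gives $J(d^k+z_1)\ge J(d^k)-\nu(z_1)$.
Convexity and the induction hypothesis give
$J(d^{k-1}+z_2)\ge J(d^{k-1})-\nu(z_2)$. The two left-hand sides add up to
$J(d^k+\xi z)+J(d^{k-1})$. Hence $J(d^k+\xi z)\ge J(d^k)-\xi\nu(z)$, and the claim
follows.

Thus $\kappa_2|\Delta d^k|\le\nu$ in $\Omega$, where $\nu$ is a measure of mass at
most $2\int_\Omega g$, independent of $k$ and $\tau$. Let $\mathcal D$ be the set
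of all $v\in H^1(\Omega;[0,1])$ with $\kappa_2|\Delta v|\le\nu$. It contains all
$d_\tau(t)$ and $d(t)$. Each $v\in\mathcal D$ is the Newtonian potential of
$-\Delta v$ plus a harmonic function with uniformly bounded $L^1$ norm. Hence
$\mathcal D$ is relatively compact in $W^{1,1}_{\rm loc}(\Omega)$.

The function $N_\nu(x)=\int|x-x'|^{-2}\nu({\rm d}x')$ is lower semicontinuous and
integrable. So
\[
F=\{x\in\Omega:\operatorname{dist}(x,\Gamma)\ge1/n,\ N_\nu(x)\le n\}
\]
is compact, and $|\Omega\setminus F|\to0$ as $n\to\infty$. Apply
$|1/r_1-1/r_2|\le|r_1-r_2|(r_1^{-2}+r_2^{-2})$ to the Newtonian kernel. It shows
that all $v\in\mathcal D$ are Lipschitz on $F$ with a common constant $L$. Replace
$F$ by the support of the Lebesgue measure restricted to it, so that these
representatives are unique and preserve order. Define
\[
\hat v(x)=1\wedge\min_{x'\in F}\big(v(x')+L|x-x'|\big).
\]
Applied to $d_\tau(t)$, this gives (a) and (b).

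Fix $t$. The functions $d_\tau(t)$ converge uniformly on $F$, so $\hat d_\tau(t)$
converges uniformly on $\Omega$. Almost everywhere on $F$ we have
$\nabla\hat d_\tau(t)=\nabla d_\tau(t)$, and these gradients converge in measure.
On the open set $\Omega\setminus F$ the functions $\hat d_\tau(t)$ are locally
uniformly semiconcave, so their gradients converge a.e. Bounded convergence gives
(c).
\end{proof}

\begin{proposition}[\textsc{Convergence as $\tau\to0$}]\label{prop}
Along a subsequence, $u_\tau\to u$ in $H^1(I;H^1)$, $y_\tau\to y$ in $H^1(I;L^2)$,
$\mu_\tau\to\mu$ in $L^2(Q)$, and $X^i_\tau\to X$ a.e.\ in $Q$. The limit is a weak
solution and satisfies \eqref{total}.
\end{proposition}

\begin{proof}
We proceed in eight steps and pass to subsequences without relabelling.

\medskip\noindent\emph{Step 1: Convergence of temperature and chemical potential.}
By Lemma~\ref{lem-est}, $u_\tau,y_\tau,\mu_\tau,\theta_\tau,\sigma_\tau$ converge
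weakly. By Aubin--Lions, $u_\tau$ and $\chi_\tau$ converge in $C(I;L^2)$. Using
\eqref{d-mech}, so does $\dot u_\tau$ in $L^2(Q)$. By Helly's theorem,
$d_\tau(t)\rightharpoonup d(t)$ in $H^1$ for every $t$.

Apply \eqref{mono} to $X^3_\tau(t+h)$ and $X^3_\tau(t)$, and integrate over
$(0,T-h)\times\Omega$. The terms with $[y]$ and $[d]$ are $O(h+\tau)$. For $[d]$
this uses monotonicity in time and $\int_\Omega\sup_t|y_\tau|^2\le C$. Next,
$\partial_c\varphi(X^3_\tau)-\mu_\tau\to0$ in $L^2(Q)$, and
$(\mu_\tau,\Theta(\theta_\tau)\wedge R)$ is bounded in $L^2(I;H^1)$. By
Lemma~\ref{lem-est2}, the remaining term therefore tends to $0$ as $(h,\tau)\to0$.
So the time increments of $c^3_\tau$ and of $\theta_\tau\wedge R$ tend to $0$ in
$L^2$ as $(h,\tau)\to0$.

It follows that $\theta_\tau\wedge R$ is relatively compact in $L^2(Q)$ for every
$R$. Hence $\theta_\tau\to\theta$ in $L^1(Q)$, and $\theta^i_\tau\to\theta$ in
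measure. The time increments of $X^3_\tau$ tend to $0$ in measure. So do those of
$\mu_\tau$, because $\partial_c\varphi$ is uniformly continuous on the sets
$\{|y|+e\le n\}$. By equi-integrability they tend to $0$ in $L^2$. Since $\mu_\tau$
is bounded in $L^2(I;H^1)$, we get $\mu_\tau\to\mu$ in $L^2(Q)$.

\medskip\noindent\emph{Step 2: Convergence of strain and concentration.}
Define $c=\gamma(y,d,\mu,\theta)$ and $X=(y,c,d,\theta)$. Let
$Q_t=(0,t)\times\Omega$. By \eqref{gamma}, Lemma~\ref{lem-est} and Step~1,
\begin{equation}\label{cE}
\|c^i_\tau-c\|_{L^2(Q_t)}\le C\|E_\tau-E\|_{L^2(Q_t)}+o(1).
\end{equation}
Test the momentum equation by $u_\tau-u$ on $(0,t)$. After integration by parts in
time, the inertial term tends to $0$. So do the load term and the terms containing
$\chi_\tau-\chi$. Hence
\[
\frac12\int_\Omega\bbD(E_\tau-E)(t)\cdot(E_\tau-E)(t)
+\int_{Q_t}p_{E,\tau}\cdot(E_\tau-E)\to0 .
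\]
Define
\[
\mathcal S_\tau(E',c')=\partial_E\pMC(E',\chi_\tau,c',d_\tau)
+\partial_E(\pTH+\pCO)(E',\chi^0_\tau,c',d_\tau,\theta^0_\tau).
\]
Up to $o(1)$ in $L^2(Q)$, $p_{E,\tau}$ is the average of
$\mathcal S_\tau(E_\tau,c^0_\tau)$ over each time step. Since $E_\tau-E$ is bounded
in $H^1(I;L^2)$, we may drop this averaging in the last integral.

The map $\mathcal S_\tau$ is Lipschitz in $c'$, and $\mathcal S_\tau+CE'$ is
monotone in $E'$. Moreover $\mathcal S_\tau(E,c)$ converges strongly in $L^2(Q)$.
With \eqref{cE} we obtain
\[
\|(E_\tau-E)(t)\|^2\le C\int_0^t\|E_\tau-E\|^2+o(1).
\]
The lemmas of Fatou and Gronwall give $E_\tau\to E$ in $L^2(Q)$. Thus
$c^i_\tau\to c$ in $L^2(Q)$, $X^i_\tau\to X$ a.e., and
$p_\tau\to\partial_y\varphi(X)$ in $L^2(Q)$. By \eqref{coerc}, $e(X^3_\tau)$ is
equi-integrable. By \eqref{d-incr}, so is $e(X^0_\tau)$, which therefore converges
to $e(X)$ in $L^1(Q)$.

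\medskip\noindent\emph{Step 3: The rate-dependent equations and convergence of the
rates.}
We can now pass to the limit in the momentum and diffusion equations. The inclusion
with $\partial\Phi$ follows from the strong-weak closedness of maximal monotone
graphs.

If $\chi\in H^1(I;L^2)$ and some selection of $\partial\Phi(\chi)$ lies in
$L^2(Q)$, then $\Phi(\chi)$ is absolutely continuous, and its derivative is the
product of that selection with $\dot\chi$ \cite[Lemme 3.3]{Brezis}. Testing by
$\dot u$ and $\dot\chi$ therefore gives, for all $t$,
\begin{equation}\label{mb}
\tfrac\varrho2\|\dot u(t)\|^2+\Phi(\chi(t))+\int_{Q_t}P
=\tfrac\varrho2\|v_0\|^2+\Phi(\chi_0)+\int_0^t\langle\ell,\dot u\rangle .
\end{equation}
Compare this at $t=T$ with the sum of \eqref{d-mb}. By weak lower semicontinuity,
\[
\limsup\int_Q(\bbD\dot E_\tau\cdot\dot E_\tau+\sigma_\tau\cdot\dot\chi_\tau)
\le\int_Q(\bbD\dot E\cdot\dot E+\sigma\cdot\dot\chi).
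\]
For $z\in L^2(Q)$ let
$G_\tau(z)=\zeta(X^0_\tau,z)-\zeta(X^0_\tau,\dot\chi_\tau)
-\sigma_\tau\cdot(z-\dot\chi_\tau)\ge0$. Ioffe's theorem gives
\[
\limsup\int_Q\big(\epsilon|\dot E_\tau-\dot E|^2+G_\tau(z)\big)
\le\int_Q\big(\zeta(X,z)-\zeta(X,\dot\chi)-\sigma\cdot(z-\dot\chi)\big).
\]
Hence $\sigma\in\partial_{\dot\chi}\zeta(X,\dot\chi)$, which completes (i). The
choice $z=\dot\chi$ gives $\dot E_\tau\to\dot E$ in $L^2(Q)$, and
$G_\tau(\dot\chi)\to0$ in $L^1(Q)$ and a.e.

We have $G_\tau(\dot\chi)=\zeta(X^0_\tau,\dot\chi)+\zeta^*(X^0_\tau,\sigma_\tau)
-\sigma_\tau\cdot\dot\chi$. So \eqref{ass-z} gives
\[
\epsilon|\dot\chi_\tau|^2\le|\sigma_\tau|^2\le C(1+G_\tau(\dot\chi)+|\dot\chi|^2).
\]
At a.e.\ point, any cluster point $(v,\sigma')$ of $(\dot\chi_\tau,\sigma_\tau)$
satisfies $\sigma'\in\partial\zeta(X,v)$ and
$\zeta(X,\dot\chi)=\zeta(X,v)+\sigma'\cdot(\dot\chi-v)$. Strict convexity forces
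$v=\dot\chi$. By Vitali's theorem, $\dot y_\tau\to\dot y$ in $L^2(Q)$. Consequently
$u_\tau\to u$ in $H^1(I;H^1)$ and $P_\tau\rightharpoonup P$ in $L^1(Q)$.

It follows that $\sup_t|y_\tau-y|\to0$ in $L^2(\Omega)$. Along a subsequence,
$\sup_t|y_\tau|^2$ thus has an integrable majorant. By \eqref{ass-d} there is
$g\in L^1(\Omega)$ such that
\begin{equation}\label{g}
1+|y_\tau(t,x)|^2+\sup_{c',d',\theta'}|b(y_\tau(t,x),c',d',\theta')|\le g(x)
\qquad\text{for all $t$ and $\tau$}.
\end{equation}
In particular, Lemma~\ref{lem-lip} applies.

\medskip\noindent\emph{Step 4: Semistability.}
Fix $t$ such that $X^0_\tau(t)\to X(t)$ a.e., and omit $t$ from the notation. Given
$0\le\tilde d\le d$, put $\tilde d_\tau=(d_\tau-d+\tilde d)^+\le d_\tau$. Since $J$
is quadratic,
\[
J(\tilde d_\tau)-J(d_\tau)\le J(d_\tau-d+\tilde d)-J(d_\tau)\to J(\tilde d)-J(d).
\]
By \eqref{g}, $B(X^0_\tau;\tilde d_\tau)\to B(X;\tilde d)$ in $L^1(\Omega)$. So
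\eqref{semi} passes to the limit.

\medskip\noindent\emph{Step 5: A weighted relative-energy inequality.}
Fix $\varsigma\in(0,1)$. In Steps 5--7, constants $C$ are independent of
$\varsigma$ and of the following choices, while constants $C'$ may depend on them.
Choose:
\begin{itemize}\itemsep0pt
\item $F$, $L$, $\hat d_\tau$ from Lemma~\ref{lem-lip}, with
$\int_{\Omega\setminus F}g\le\varsigma$;
\item a bounded Lipschitz $y^\sharp:\R\times\overline\Omega\to Y$ with
$\int_\Omega\sup_{t\in I}|y-y^\sharp|^2\le\varsigma$;
\item a Lipschitz $V_0$ with $\int_\Omega D(X_0|V_0)\le\varsigma$;
\item $R\ge\theta_++2+\sup|V_0|+1/\varsigma$, to be increased in Step 6.
\end{itemize}
To obtain $y^\sharp$, mollify $y$ and project onto $Y$. To obtain $V_0$, take
$(\partial_c\varphi(X_0),\Theta(\theta_0))$ where this vector has length at most
$n$, and $(0,\Theta(0))$ elsewhere. Choose $n$ large and then mollify. Dominated
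convergence applies by \eqref{D-bounds}.

Let $V^R(s)=(\mu(s),\Theta(\theta(s))\wedge R)$ for $s>0$. For $s<0$ let
$V^R(s)=V_0$ and $\hat d_\tau(s)=\hat d^0$. Then $V^R\in L^2(-1,T;H^1)$, and $V^R$
does not depend on $\tau$. Let $\tau\le h$ be small and $s\in(-h,T-h)$. For a.e.\
$x$, define $V_s(\delta)$ for $0\le\delta\le\hat d_\tau(s)$ by
\begin{equation}\label{flow}
\frac{{\rm d}V_s}{{\rm d}\delta}=W^R(y^\sharp(s),\delta,V_s),\qquad
V_s(\hat d_\tau(s))=V^R(s).
\end{equation}
The second component of $W^R$ is nonpositive at $\tilde\Theta=\Theta(0)$ and zero
at $\tilde\Theta=R$. So the second component of $V_s$ stays in $[\Theta(0),R]$.
With $C_0$ from \eqref{D-key}, put
\begin{gather*}
A=C_0+1,\qquad\omega^k=\exp(A\hat d^k),\qquad V^k_s=V_s(\hat d^k)\in H^1,\\
\rho(x)=\sup_{t\in I,\ |t-s|\le2h}|y_\tau(t,x)-y^\sharp(s,x)|^2+\frac1R
+g(x)1_{\Omega\setminus F}(x),
\end{gather*}
where the supremum is over both $t$ and $s$. For small $h$ we have
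$\int_\Omega\rho\le C\varsigma$. Let $\mathcal K_s=\{k\ge1:s<t_k\le s+h\}$, and fix
$k\in\mathcal K_s$.

Consider the first three fractional steps. Write $\omega=\omega^{k-1}$,
$V=V^{k-1}_s=(\tilde\mu,\tilde\Theta)$, $\theta=\theta^{k,3}$ and
$\Theta=\Theta(\theta)$. The states $X^{k,1}$ and $X^{k,3}$ have the same $(y,d)$,
so
\[
D(X^{k,3}|V)-D(X^{k,1}|V)=e^{k,3}-e^{k,1}-\tilde\mu\cdot(c^k-c^{k-1})
-\tilde\Theta(H^{k,3}-H^{k,1}).
\]
Test \eqref{d-en} by $\omega$, \eqref{d-diff} by $\omega\tilde\mu$, and
\eqref{d-ent} with $\lambda=0$ by $\omega\tilde\Theta$. We get
\begin{equation}\label{re1}
\int_\Omega\omega\big(D(X^{k,3}|V)-D(X^{k-1}|V)\big)\le\tau\mathcal R^k_s,
\qquad\mathcal R^k_s=I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&=\frac1\tau\int_\Omega\omega\big(D(X^{k,1}|V)-D(X^{k-1}|V)\big),\\
I_2&=\int_\Omega\omega\Big(j^k\cdot\Big(\nabla\tilde\mu-\frac{\tilde\Theta}\Theta\nabla\mu^k\Big)
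+\frac{\bK^k\nabla\theta}\Theta\cdot
\Big(\nabla\tilde\Theta-\frac{\tilde\Theta}\Theta\nabla\Theta\Big)\Big),\\
I_3&=-\int_\Omega\nabla\omega\cdot\big((\mu^k-\tilde\mu)\cdot j^k\big)
+\int_\Gamma\omega(\mu^k-\tilde\mu)\cdot h^k_{\rm s},\\
I_4&=-\int_\Omega\Big(1-\frac{\tilde\Theta}\Theta\Big)\nabla\omega\cdot\bK^k\nabla\theta
+\int_\Gamma\omega\Big(1-\frac{\tilde\Theta}\Theta\Big)q^k_{\rm s}.
\end{align*}

For the fourth fractional step we argue pointwise. Let $l=d^{k-1}-d^k\ge0$ and
$\hat l=\hat d^{k-1}-\hat d^k\ge0$. For $\xi\in[0,1]$ put $\delta=d^{k-1}-\xi l$,
$\hat\delta=\hat d^{k-1}-\xi\hat l$ and $D=D(X^{k,3}[\delta]\,|\,V_s(\hat\delta))$.
By Lemma~\ref{lem-D},
\[
\frac{\rm d}{{\rm d}\xi}\big(\exp(A\hat\delta)D\big)
=\exp(A\hat\delta)\Big(-A\hat lD-l\Lambda
+\hat l\,W^R(y^\sharp(s),\hat\delta,V_s)\cdot(U-\tilde U)\Big).
\]
On $F$ we have $\hat l=l$ and $\hat\delta=\delta$. There \eqref{D-key} bounds the
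right-hand side by $l(-D+C\rho)$. Off $F$, \eqref{Lambda} gives
$-\Lambda\le C\rho$. There we also have
$|W^R\cdot(U-\tilde U)|\le D+C(1+|y^\sharp|^2)\le D+C\rho$. So off $F$ the
right-hand side is at most $C\rho(l+\hat l)$. Altogether,
\begin{equation}\label{re2}
\omega^kD(X^k|V^k_s)-\omega^{k-1}D(X^{k,3}|V^{k-1}_s)
+1_F\int_{d^k}^{d^{k-1}}\!\!D(X^{k,3}[\delta]|V_s(\delta))\,{\rm d}\delta
\le C\rho(l+\hat l).
\end{equation}

Add \eqref{re1} and the integral of \eqref{re2}, and sum over $k\in\mathcal K_s$.
Bound the final relative energy from below by $e_R$. Then apply
$\frac1h\int_{-h}^{T-h}{\rm d}s$, noting that
\begin{equation}\label{one}
\frac1h\int_{-h}^{T-h}\big(d_\tau(s)-d_\tau(s+h)\big)\,{\rm d}s\le1,
\end{equation}
and likewise for $\hat d_\tau$. With $\omega_\tau=\exp(A\hat d_\tau)$ we arrive at
\begin{align}
Z_{\tau,h}:={}&\frac1h\int_{-h}^{T-h}\sum_{k\in\mathcal K_s}\int_F
\int_{d^k}^{d^{k-1}}D(X^{k,3}[\delta]|V_s(\delta))\,{\rm d}\delta\,{\rm d}x\,{\rm d}s
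\nonumber\\
\le{}&\frac1h\int_{-h}^{T-h}\!\!\int_\Omega\omega_\tau D(X^0_\tau|V^R)
-\frac1h\int_Q\omega_\tau e_R(X^0_\tau)
+\frac1h\int_{-h}^{T-h}\sum_{k\in\mathcal K_s}\tau\mathcal R^k_s\,{\rm d}s
+C\varsigma.\label{re3}
\end{align}

\medskip\noindent\emph{Step 6: Limit passage in the relative-energy inequality.}
We show that, for $R$ large,
\begin{equation}\label{Z}
\limsup_{h\to0}\limsup_{\tau\to0}Z_{\tau,h}\le C\varsigma .
\end{equation}
By Step~2 and \eqref{D-bounds}, both $D(X^0_\tau|V^R)$ and $e_R(X^0_\tau)$ converge
to $e_R(X)\ge0$ in $L^1(Q)$. Hence, for fixed $h$, the limit of the first two terms
in \eqref{re3} is at most the contribution of $s<0$. That contribution is at most
$\exp(A)\varsigma$.

For the third term it suffices to consider sequences with $h\to0$ and
$\tau/h\to0$. Write the sum over $k$ as an integral over $t$, with
$t\in(t_{k-1},t_k)$, and substitute $s=t-\xi h$. The term becomes an integral over
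a set of pairs $(\xi,t)\in(-1,1)\times I$. The indicator of this set converges
a.e.\ to that of $(0,1)\times I$. All convergences below are understood on this
set, jointly in $(\xi,t,x)$.

Put $l_*=\hat d_\tau(s)-\hat d_\tau(t)$. It is bounded, and it tends to $0$ in
$L^2(H^1)$ by Lemma~\ref{lem-lip}(c). The field in \eqref{flow} is bounded and
Lipschitz. So $V^{k-1}_s-V^R(s)$ is $l_*$ times a bounded Lipschitz function of
$(y^\sharp(s),V^R(s),\hat d_\tau(s),\hat d_\tau(t))$. Therefore
\[
|V^{k-1}_s-V^R(s)|+|\nabla(V^{k-1}_s-V^R(s))|
\le C'\big(|\nabla l_*|+|l_*|(1+|\nabla V^R(s)|)\big).
\]
By continuity of translations, $V^{k-1}_s\to V^R(t)$ strongly in $L^2(H^1)$.

Let $\pi_R=(1-R/\Theta(\theta))^+$. Then $1-\tilde\Theta/\Theta\to\pi_R$ boundedly
and in measure. The same holds on the boundary. Indeed, $1/\Theta(\theta_\tau)$ is
bounded in $L^2(I;H^1)$ and converges in $L^2(Q)$, so its traces converge. We treat
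the four terms in turn.

In $I_1$, integrate \eqref{D-der} along the segment from $(y^{k-1},w^{k-1})$ to
$(y^k,w^{k,1})$. The integrand is at most the mean over this segment of
\[
C'|c^{k-1}-\tilde c|\,|\dot y^k|+C|1-\tilde\Theta/\Theta|\,(1+|\dot y^k|^2).
\]
Here we used \eqref{r} and $\partial_wD=1-\tilde\Theta/\Theta$. By \eqref{gamma},
$\tilde c\to\gamma(y,d,\mu,\theta\wedge R)=c$ in $L^2$. Since $\dot y_\tau$
converges strongly, $I_1$ contributes at most $C\int_Q\pi_R(1+|\dot y|^2)$ in the
limit.

In $I_2$, the functions $\nabla\mu_\tau$ and
$\nabla\theta_\tau/\Theta(\theta_\tau)$ converge weakly in $L^2$, while
$\nabla\tilde\mu$ and $\nabla\tilde\Theta$ converge strongly. All coefficients
converge boundedly and in measure. So the mixed terms converge, and the two
nonpositive quadratic terms are upper semicontinuous. The thermal part of the limit
vanishes where $\theta\le R$ and is nonpositive elsewhere. Thus $I_2$ contributes
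at most $C\int_Q\pi_R|\nabla\mu|^2$.

The contribution of $I_3$ tends to $0$. Indeed $|\nabla\omega|\le CL$, and
$\mu_\tau-\tilde\mu\to0$ strongly in $L^2$ and weakly in $L^2(H^1)$.

Since $\nabla\theta_\tau$ is bounded in $L^{6/5}(Q)$, the term $I_4$ contributes at
most $CL\|\pi_R\|_{L^6(Q)}+C\int_\Sigma\pi_Rq_{\rm s}$.

The temperature $\theta$ and its trace are finite a.e., and $L$ does not depend on
$R$. So all these bounds tend to $0$ as $R\to\infty$. We fix $R$ so that their sum
is at most $\varsigma$. This proves \eqref{Z}.

\medskip\noindent\emph{Step 7: Identification of the power of damage.}
We claim that
\begin{equation}\label{ident}
\lim_{h\to0}\limsup_{\tau\to0}\frac1h\int_{-h}^{T-h}\!\!\int_\Omega
\Big|\sum_{k\in\mathcal K_s}B^k-B\big(X^0_\tau(s);d_\tau(s+h)\big)\Big|
\,{\rm d}x\,{\rm d}s=0 .
\end{equation}
By \eqref{g} and \eqref{one}, the set $\Omega\setminus F$ contributes at most
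$2\varsigma$.

Let $X_s=(X^0_\tau(s))^R$. An adiabat starting above $\theta_+$ stays above
$\theta_+$, and there $b$ does not depend on temperature. Hence
$B(X^0_\tau(s);\cdot)=B(X_s;\cdot)$. The integrand in \eqref{ident} is thus at most
\[
\sum_{k\in\mathcal K_s}\int_{d^k}^{d^{k-1}}
\big|b(X^{k,3}[\delta])-b(X_s[\delta])\big|\,{\rm d}\delta .
\]
On $F$, \eqref{D-key} and Gronwall's lemma in $\delta$ give
\begin{equation}\label{second}
D(X_s[\delta]|V_s(\delta))\le C\big(D(X_s|V^R(s))+\rho\big).
\end{equation}
As $\tau\to0$, $D(X_s|V^R(s))\to0$ in $L^1(Q)$. For $s<0$ its integral over
$\Omega$ is at most $\varsigma$, by \eqref{D-bounds}.

On the states considered, $b$ has Lipschitz constant $C\sqrt g$ in
$(y,c,\theta\wedge\theta_+)$. The $y$-components of $X^{k,3}$ and $X_s$ differ by
at most $2\sqrt\rho$. Compare both states with the same $V_s(\delta)$, using
\eqref{gamma} and \eqref{D-bounds}. On $F$ we find
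\[
\big|b(X^{k,3}[\delta])-b(X_s[\delta])\big|^2
\le Cg\,\Big(D(X^{k,3}[\delta]|V_s(\delta))+D(X_s[\delta]|V_s(\delta))+\rho\Big).
\]
Apply the Cauchy--Schwarz inequality with \eqref{one}, \eqref{Z} and
\eqref{second}. The iterated upper limit in \eqref{ident} is then at most
$C\sqrt\varsigma$. The expression in \eqref{ident} does not involve the choices of
Step~5, and $\varsigma$ is arbitrary. This proves the claim.

Let $\fb_\tau$ be the measure with
$\int z\,{\rm d}\fb_\tau=\sum_k\int_\Omega z(t_k)B^k$. Its total variation is at
most $\int_\Omega g$. So $\fb_\tau$ and $|\fb_\tau|$ converge weakly$^*$ on
$\overline Q$. Let $\fb$ be the limit of $\fb_\tau$, restricted to $t<T$.

Take $z\in C(\overline Q)$ with $z(T)=0$, extend it by zero for $t>T$, and put
$z_h(t)=\frac1h\int_t^{t+h}z$. Multiply the difference in \eqref{ident} by $z(s+h)$
and integrate. Letting $\tau\to0$, we see that
\[
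\int z_h\,{\rm d}\fb-\frac1h\int_Qz(t)B(X(t-h);d(t))\to0\qquad\text{as }h\to0 .
\]
Since $z_h\to z$ uniformly, \eqref{power} follows.

\medskip\noindent\emph{Step 8: The energy balances.}
Sum \eqref{d-incr} and \eqref{d-en}, tested by $z(t_k)$, and sum by parts in time.
We know that $e(X^0_\tau)\to e(X)$ and $P_\tau\rightharpoonup P$ in $L^1(Q)$. Both
fluxes converge weakly in $L^1(Q)$, because $\mu_\tau$ converges strongly in
$L^2(Q)$. With Step~7 this gives \eqref{en-weak}.

Let $\mathcal F(t)=J(d(t))+\fb([0,t]\times\overline\Omega)-J(d_0)$. By
\eqref{d-db} and lower semicontinuity, $\mathcal F(t)\le0$ at every $t<T$ not
charged by $\lim|\fb_\tau|$. Conversely, semistability gives, for a.a.\ $t$,
\[
J(d(t-h))\le J(d(t))+\int_\Omega B(X(t-h);d(t)).
\]
Multiply by $(T-t)/h$, integrate over $I$, and use \eqref{power}. The result is
$\int_0^T\mathcal F\ge0$. Hence $\mathcal F=0$ a.e., which is \eqref{dam-bal}.

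Finally, \eqref{en-weak} with $z=z(t)$ gives, for a.a.\ $t$,
\[
\int_\Omega e(X(t))=\int_\Omega e(X_0)+\int_{Q_t}P+\fb([0,t]\times\overline\Omega)
+\int_0^t\!\!\int_\Gamma(q_{\rm s}+\mu\cdot h_{\rm s}).
\]
Adding \eqref{mb} and \eqref{dam-bal} yields \eqref{total}. This proves the
proposition and Theorem~\ref{main}.
\end{proof}

\begin{remark}[Return to the decoupled model]\label{rem-old}
Assume in addition \eqref{old} and the constitutive hypotheses of \cite{RT}. With
$G=\varphi_{\rm ME}-\alpha(\chi)d$ we have $B(X;\delta)=G(y,\delta)-G(y,d)$. So
\eqref{semi} is the usual semistability, and Step~4 applies at every $t$.
Telescoping in \eqref{power} gives $\fb=\partial_tG-\partial_yG\cdot\dot y$. The
convex chain rule
$\partial_t\varphi_{\rm CH}=\mu\cdot\dot c+\partial_\chi\varphi_{\rm CH}\cdot\dot\chi$
is available as in \cite{AL,RT}, since $\mu$ and $\dot c$ are in duality.
Subtracting both identities from \eqref{en-weak} leaves the weak form of the heat
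equation of \cite{RT},
\[
\dot w-\dv(\bK\nabla\theta)=\bbD\dot E\cdot\dot E
+(\sigma+\partial_\chi\pTH)\cdot\dot\chi+\bM\nabla\mu\cdot\nabla\mu-\alpha(\chi)\dot d .
\]
Their mechano-chemical energy equality is the sum of \eqref{mb}, \eqref{dam-bal}
and this chain rule. The balance \eqref{dam-bal}, written in terms of $G$, then
holds at every $t\le T$. One inequality comes from \eqref{d-db}, and the other from
semistability at times $t'\uparrow t$ with competitor $d(t)$. The definition in
\cite{RT} also lists $\chi\in C(\overline Q)$ and $\mu\in L^\infty(I;H^1)$. We
neither use nor claim these two properties.
\end{remark}

\begin{remark}[What remains outside the theorem]
The interval $[\theta_-,\theta_+]$ is what makes the Gibbs relation \eqref{gibbs}
hold for a whole family of entropies. The bound on $\partial_d\varphi$, uniform in
$c$, is what gives the time-independent majorant \eqref{g}. We do not know how to
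dispense with either. Thermal stresses growing with $\theta$, as in
\cite{LRTT,Winkler}, and state-dependent viscosities, as in \cite{HKRR,LRTT}, are
not covered.
\end{remark}

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{AF} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of
variations. \emph{Arch. Ration. Mech. Anal.}, 86:125--145, 1984.

\bibitem{AK} G.~Akagi and M.~Kimura. Unidirectional evolution equations of
diffusion type. \emph{J. Differential Equations}, 266:1--43, 2019.

\bibitem{AS} G.~Akagi and K.~Sato. Evolution equations with complete
irreversibility and energy conservation. arXiv:2212.12174.

\bibitem{AL} H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential
equations. \emph{Math. Z.}, 183:311--341, 1983.

\bibitem{ArS} F.~Armero and J.~C. Simo. A new unconditionally stable fractional
step method for non-linear coupled thermomechanical problems. \emph{Int. J. Numer.
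Methods Engrg.}, 35:737--766, 1992.

\bibitem{BG} L.~Boccardo and T.~Gallou\"et. Non-linear elliptic and parabolic
equations involving measure data. \emph{J. Funct. Anal.}, 87:149--169, 1989.

\bibitem{Brezis} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes
de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{Castro} L.~Castro, Y.~Navidtehrani, C.~Beteg\'on, and
E.~Mart\'\i nez-Pa\~neda. Coupled thermo-chemo-mechanical phase field-based
modelling of hydrogen-assisted cracking in girth welds. arXiv:2601.00471.

\bibitem{FN} E.~Feireisl and A.~Novotn\'y. Weak-strong uniqueness property for the
full Navier--Stokes--Fourier system. \emph{Arch. Ration. Mech. Anal.},
204:683--706, 2012.

\bibitem{GM} N.~Gigli and S.~Mosconi. The abstract Lewy--Stampacchia inequality and
applications. \emph{J. Math. Pures Appl.}, 104:258--275, 2015.

\bibitem{HKRR} C.~Heinemann, C.~Kraus, E.~Rocca, and R.~Rossi. A
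temperature-dependent phase-field model for phase separation and damage.
\emph{Arch. Ration. Mech. Anal.}, 225:177--247, 2017.

\bibitem{Ioffe} A.~D. Ioffe. On lower semicontinuity of integral functionals I.
\emph{SIAM J. Control Optim.}, 15:521--538, 1977.

\bibitem{LRTT} G.~Lazzaroni, R.~Rossi, M.~Thomas, and R.~Toader. Rate-independent
damage in thermo-viscoelastic materials with inertia. \emph{J. Dynam. Differential
Equations}, 30:1311--1364, 2018.

\bibitem{Marcus} S.~I. Marcus. Modeling and approximation of stochastic
differential equations driven by semimartingales. \emph{Stochastics}, 4:223--245,
1981.

\bibitem{MQR} R.~I. McLachlan, G.~R.~W. Quispel, and N.~Robidoux. Geometric
integration using discrete gradients. \emph{Phil. Trans. R. Soc. A},
357:1021--1045, 1999.

\bibitem{MR} A.~Mielke and T.~Roub\'\i\v cek. \emph{Rate-Independent Systems:
Theory and Application}. Springer, 2015.

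\bibitem{R10} T.~Roub\'\i\v cek. Thermodynamics of rate-independent processes in
viscous solids at small strains. \emph{SIAM J. Math. Anal.}, 42:256--297, 2010.

\bibitem{R17a} T.~Roub\'\i\v cek. An energy-conserving time-discretisation scheme
for poroelastic media with phase-field fracture emitting waves and heat.
\emph{Discrete Contin. Dyn. Syst. Ser. S}, 10:867--893, 2017.

\bibitem{R17b} T.~Roub\'\i\v cek. Geophysical models of heat and fluid flow in
damageable poro-elastic continua. \emph{Contin. Mech. Thermodyn.}, 29:625--646,
2017.

\bibitem{RT} T.~Roub\'\i\v cek and G.~Tomassetti. Thermomechanics of damageable
materials under diffusion: modelling and analysis. \emph{Z. Angew. Math. Phys.},
66:3535--3572, 2015. Numbering as in arXiv:1412.4949.

\bibitem{RV} F.~Russo and P.~Vallois. Forward, backward and symmetric stochastic
integration. \emph{Probab. Theory Related Fields}, 97:403--421, 1993.

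\bibitem{Simon} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat.
Pura Appl.}, 146:65--96, 1987.

\bibitem{Winkler} M.~Winkler. Global solvability and stabilization in
multi-dimensional small-strain nonlinear thermoviscoelasticity. arXiv:2602.05964.

\bibitem{Zhang} H.~Zhang, M.~Makki Alamdari, B.~Shahbodagh, M.~Vahab, C.~Anitescu,
T.~Rabczuk, and E.~Atroshchenko. A mesh-free deep energy method for phase-field
modeling of thermally driven brittle fracture. arXiv:2611.17630.

\end{thebibliography}
\end{document}
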